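# The exact monogamy law of Gaussian entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly how the entanglement of one party in a bosonic Gaussian state can be shared among the others. The state may be pure or mixed, with any number of parties and of modes per party. In the variables $\tanh^2 r$, where $r$ runs over the two-mode squeezings across a cut, entanglement is shared in the way a positive matrix splits into positive summands, and every splitting occurs. This gives a necessary and sufficient condition for a Gaussian convex-roof measure to be monogamous. For a single-mode probe it gives the strongest possible Coffman–Kundu–Wootters inequality, which strictly improves those for the Gaussian tangle and the Rényi-2 entanglement. We also prove that the Gaussian contangle is monogamous for parties of any size. Finally, the $\alpha$-th power of the Gaussian entanglement of formation is monogamous if and only if $\alpha\ge\alpha_*$, where $1.269<\alpha_*<1.271$ and $\alpha_*$ does not depend on the number of modes. By a recent theorem of Gao and Adesso, the same then holds for the entanglement of formation and the entanglement cost of Gaussian states.

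## 1. Prologue.

A system that is strongly entangled with one partner has little entanglement left for others. Coffman, Kundu and Wootters (CKW) made this quantitative for three qubits [1], and Osborne and Verstraete did so for any number of qubits [2]. For a probe $A$ and partners $B=B_1\ldots B_N$, their inequality has the form

$$E^{A|B}\ \ge\ \sum_{j=1}^N E^{A|B_j}. \tag{1}$$

Whether (1) holds, and how much it says, depends on the measure $E$. Behind it lies a more basic question: which combinations of pairwise and total entanglement can actually occur?

For Gaussian states, the early theory is presented in the review by Adesso and Illuminati [3]. Its central result is that the Gaussian tangle obeys (1) when every party holds one mode [4]. The stronger inequality for the Gaussian contangle had been proved for three-mode and for fully symmetric states [5], and was conjectured in general. Adesso, Girolami and Serafini later proved (1) for the Gaussian Rényi-2 entanglement [6]. Lami, Hirche, Adesso and Winter extended that result to parties of any size [7]. To our knowledge, theirs is the strongest inequality of the form (1) established so far for Gaussian convex-roof measures.

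Several neighbouring problems have also been solved. They include the extendibility of Gaussian states [8], the number of parties that can steer a multimode node [9], and the trade-off between the internal and external entanglement of two modes [10]. None of these gives the attainable values of the terms in (1). The question has gained operational weight with the proof that the Gaussian entanglement of formation equals the entanglement cost [11, 12].

Here we answer it for all Gaussian convex-roof measures at once. Section 2 fixes the notation. Section 3 derives a multipartite standard form for pure states and a bound on their Schmidt spectra. Section 4 proves the sharing law and its converse. Section 5 classifies the monogamous measures, and Section 6 finds the optimal exponent for the entanglement of formation. Section 7 shows that two natural further extensions are false, and Section 8 lists some remaining problems.

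## 2. Gaussian states and their entanglement.

### 2.1. Covariance matrices and Schmidt spectra.

We follow the conventions of [3] and use natural logarithms. Up to local displacements, a Gaussian state is specified by a real symmetric covariance matrix (CM) $\sigma$ with

$$\sigma+i\Omega\ge0,\qquad \Omega=\bigoplus\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

The vacuum has $\sigma=1$. The reduced state of a set $S$ of modes has as its CM the principal submatrix $\sigma_S$. A real matrix $\gamma>0$ is the CM of a pure Gaussian state exactly when $\Omega\gamma\Omega^{\mathsf T}=\gamma^{-1}$. Pure CMs form a closed set and have unit determinant.

Throughout, the probe $A$ has $n$ modes. Let $\gamma$ be a pure CM of $A$ and one other party, and let $\nu_1\ge\dots\ge\nu_n$ be the symplectic eigenvalues of $\gamma_A$. Up to local symplectic operations, $\gamma$ is a product of vacua and of two-mode squeezed states with $\cosh 2r_k=\nu_k$ [13]. We define its *Schmidt spectrum* by

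$$t(\gamma)=(t_1,\dots,t_n),\qquad t_k=\frac{\nu_k-1}{\nu_k+1}=\tanh^2r_k\in[0,1). \tag{2}$$

For a Hermitian matrix $T$, the vector $\lambda(T)$ lists its eigenvalues in decreasing order. Inequalities between vectors are meant entry by entry.

### 2.2. Gaussian convex roofs.

Let $F:[0,1)^n\to[0,\infty)$ be continuous, symmetric and nondecreasing in each argument, with $F(0)=0$. The associated *Gaussian entanglement measure* is [14, 3]

$$G_F(\sigma)=\min\{F(t(\gamma)):\ \gamma\le\sigma,\ \gamma\text{ pure}\}. \tag{3}$$

The minimum is over a nonempty compact set, which reduces to $\{\sigma\}$ when $\sigma$ is pure. For a matrix $0\le T<1$ we write $F(T)$ for $F(\lambda(T))$.

The logarithmic negativity of a pure state is

$$L(t)=2\sum_k\operatorname{artanh}\sqrt{t_k}.$$

The choice $F=L^2$ gives the Gaussian contangle $G_\tau$, and $F=(e^L-1)^2/4$ gives the Gaussian tangle. The Rényi-2 entanglement corresponds to $F=2\sum_k\operatorname{artanh}t_k$. The Gaussian entanglement of formation $E_G$ corresponds to $F=\sum_kh(t_k)$, where

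$$h(t)=-\ln(1-t)-\frac{t\ln t}{1-t}. \tag{4}$$

We call a measure *monogamous for $n$-mode probes* if (1) holds in every Gaussian state, for every $N$ and all finite sizes of the $B_j$.

## 3. Structure of pure multipartite Gaussian states.

### 3.1. The Cayley matrix.

To each CM we associate

$$K(\sigma)=1-2(\sigma+1)^{-1}.$$

This is an order-preserving bijection from the real positive definite matrices onto the real symmetric matrices of norm less than one. It satisfies $K(\sigma^{-1})=-K(\sigma)$.

Call a real matrix $M$ *even* if $\Omega M=M\Omega$ and *odd* if $\Omega M=-M\Omega$. The matrix may be rectangular, with each $\Omega$ of the appropriate size. Parities multiply. They are preserved by transposition and by taking blocks labelled by sets of modes. Odd square matrices are traceless.

In this language, *$\gamma$ is pure if and only if $K(\gamma)$ is odd*. The matrix $K(\gamma)$ is then the real form of the complex symmetric matrix $Z$ in the familiar expression $\exp(\frac12\sum Z_{kl}\hat a_k^\dagger\hat a_l^\dagger)|0\rangle$ for the state; see for example [15].

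Suppose that, with respect to a set $S$ of modes and its complement,

$$K(\sigma)=\begin{pmatrix}U&X\\X^{\mathsf T}&W\end{pmatrix}. \tag{5}$$

Since $(\sigma+1)/2=(1-K(\sigma))^{-1}$, block inversion gives

$$K(\sigma_S)=U+X(1-W)^{-1}X^{\mathsf T}\ \ge\ U. \tag{6}$$

If $\sigma$ is pure, then $U$ is odd and has norm less than one. Hence *$U$ is the Cayley matrix of a pure CM lying below $\sigma_S$*. Physically, this CM describes $S$ after heterodyne detection of the other modes. Schur complements are also the main tool of [7]. What is new here is the choice of local frames in which they are taken.

One more piece of notation is needed. The matrix $\Pi=(1+i\Omega_A)/2$ is an orthogonal projector of rank $n$, with complex conjugate $1-\Pi$. For a real symmetric $2n\times2n$ matrix $M$, let $[M]$ be the $n\times n$ Hermitian matrix obtained by compressing $M$ to the range of $\Pi$.

If $M$ is odd, then $[M]=0$. If $M$ is even, it is the direct sum of $[M]$ and its complex conjugate. Thus every Hermitian $T$ equals $[M]$ for a unique even symmetric $M$, whose spectrum is that of $T$ counted twice.

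### 3.2. A standard form without local terms.

We choose the local frames by maximizing the overlap with a product state. Carteret, Higuchi and Sudbery used this idea for finite-dimensional systems [16].

**Lemma 1.** *Let $\gamma$ be a pure CM whose modes are divided among any number of parties. After a suitable symplectic operation by each party, all the single-party diagonal blocks of $K(\gamma)$ vanish.*

*Proof.* Minimize $\det(\gamma+\eta)$ over the pure CMs $\eta$ that are block diagonal with respect to the parties. This set is closed, and

$$\det(\gamma+\eta)=\det(1+\gamma^{-1/2}\eta\gamma^{-1/2})\ge\operatorname{Tr}(\gamma^{-1}\eta)\ge\|\eta\|/\|\gamma\|.$$

The minimum is therefore attained. Local symplectic congruences preserve determinants and act transitively on the admissible $\eta$. We may thus assume that the minimizer is $\eta=1$.

Let $H$ be the block-diagonal part of $K=K(\gamma)$. It is symmetric and odd, so $e^{\epsilon H}$ is admissible for all real $\epsilon$. Stationarity gives

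$$0=\frac{d}{d\epsilon}\ln\det(\gamma+e^{\epsilon H})\Big|_{\epsilon=0}=\tfrac12\operatorname{Tr}\big((1-K)H\big)=-\tfrac12\operatorname{Tr}H^2 .$$

Hence $H=0$. ∎

### 3.3. A lower bound on the Schmidt spectrum.

The next lemma shows that, at fixed off-diagonal block, a pure state is least entangled when its diagonal blocks vanish. This holds for every entry of the Schmidt spectrum separately.

**Lemma 2.** *Let $\gamma$ be a pure bipartite CM whose Cayley matrix has the form (5), with $S=A$. Then*

$$t(\gamma)\ \ge\ \lambda\big([XX^{\mathsf T}]\big), \tag{7}$$

*with equality if $U=0$ and $W=0$.*

*Proof.* Put $R=K(\gamma_A)$. If $U=0$ and $W=0$, then $R=XX^{\mathsf T}$ is even, and so is $\gamma_A$. The positive eigenvalues of $i\Omega_A\gamma_A$ are then those of $[\gamma_A]=(1+[R])(1-[R])^{-1}$. These are the symplectic eigenvalues, so (2) gives equality in (7).

In general, (6) reads

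$$R=U+XW(1-W^2)^{-1}X^{\mathsf T}+X(1-W^2)^{-1}X^{\mathsf T}.$$

The first two terms are odd. Therefore

$$[R]=[X(1-W^2)^{-1}X^{\mathsf T}]\ge[XX^{\mathsf T}].$$

It remains to show that $t_k\ge\mu_k$ for each $k$, where $\mu=\lambda([R])$.

We may assume $\mu_k>0$. Choose $0<s<\mu_k$, and set

$$\nu=\frac{1+s}{1-s},\qquad C=(\gamma_A+1)^{-1}=\frac{1-R}{2}.$$

Since $1+i\nu\Omega_A=(\nu+1)\Pi-(\nu-1)(1-\Pi)\le(\nu+1)\Pi$, we have

$$C^{1/2}(\gamma_A-i\nu\Omega_A)C^{1/2}\ \ge\ 1-(\nu+1)\,C^{1/2}\Pi C^{1/2}.$$

The spectrum of $C^{1/2}\Pi C^{1/2}$ consists of $n$ zeros and the eigenvalues $(1-\mu_l)/2$ of $[C]$. The right-hand side therefore has $n$ eigenvalues equal to $1$, and its other eigenvalues are $(\mu_l-s)/(1-s)$. It follows that $\gamma_A-i\nu\Omega_A$ has at least $n+k$ positive eigenvalues.

By Williamson's theorem, this matrix is congruent to one with eigenvalues $\nu_l\pm\nu$, for $l=1,\dots,n$. Sylvester's law of inertia now gives $\nu_k>\nu$, that is, $t_k>s$. Letting $s$ increase to $\mu_k$ completes the proof. ∎

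## 4. Exact sharing law for all Gaussian states.

We can now prove the main result.

**Theorem 1.**

*(a) Let $\sigma$ be any CM of $AB_1\ldots B_N$, and let $\gamma\le\sigma$ be pure, with Schmidt spectrum $t(\gamma)$ across $A|B$. There exist positive semidefinite $n\times n$ matrices $T_j$ and pure CMs $\gamma_j\le\sigma_{AB_j}$ such that*

$$t(\gamma_j)=\lambda(T_j)\quad(j=1,\dots,N),\qquad t(\gamma)\ge\lambda(T_1+\dots+T_N). \tag{8}$$

*(b) Conversely, let $T_1,\dots,T_N\ge0$ satisfy $\sum_jT_j<1$. There is a pure Gaussian state, with $n$ modes per party, in which*

$$G_F^{A|B}=F\Big(\sum_jT_j\Big),\qquad G_F^{A|B_j}=F(T_j) \tag{9}$$

*for every $j$ and every Gaussian entanglement measure $G_F$.*

*Proof of (a).* Local symplectic operations preserve Schmidt spectra and the ordering of CMs. By Lemma 1 we may therefore assume

$$K(\gamma)=\begin{pmatrix}0&X\\X^{\mathsf T}&W\end{pmatrix},\qquad X=(X_1,\dots,X_N),$$

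where each diagonal block $W_{B_jB_j}$ is zero. Set $T_j=[X_jX_j^{\mathsf T}]$. The principal submatrix of $K(\gamma)$ on $AB_j$ is

$$K_j=\begin{pmatrix}0&X_j\\X_j^{\mathsf T}&0\end{pmatrix}. \tag{10}$$

By (6), it is the Cayley matrix of a pure CM $\gamma_j\le\gamma_{AB_j}\le\sigma_{AB_j}$. The equality case of Lemma 2 gives $t(\gamma_j)=\lambda(T_j)$. Since $[XX^{\mathsf T}]=\sum_jT_j$, inequality (7) applied to $\gamma$ gives the rest of (8).

*Proof of (b).* Let $M_j\ge0$ be the even symmetric matrix with $[M_j]=T_j$. Put

$$X_j=M_j^{1/2}\operatorname{diag}(1,-1,\dots,1,-1),\qquad X=(X_1,\dots,X_N).$$

Then $X$ is odd and $XX^{\mathsf T}=\sum_jM_j<1$. Hence (5), with $U=0$ and $W=0$, defines a pure CM $\gamma$. Lemma 2 gives the first equality in (9). The pure CM defined by (10) shows that $G_F^{A|B_j}\le F(T_j)$.

For the reverse inequality, take any pure $\gamma'\le\gamma_{AB_j}$, and denote the blocks of $K(\gamma')$ by $U',X',W'$. By (6),

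$$0\le K(\gamma_{AB_j})-K(\gamma')=\begin{pmatrix}\sum_{i\ne j}M_i-U'&X_j-X'\\(X_j-X')^{\mathsf T}&-W'\end{pmatrix}.$$

The block $-W'$ is positive semidefinite. It is also odd, hence traceless, so it vanishes. Positivity then forces the off-diagonal block to vanish, giving $X'=X_j$. Lemma 2 yields $t(\gamma')\ge\lambda(T_j)$, and so $F(t(\gamma'))\ge F(T_j)$. ∎

The two parts together describe the whole trade-off, even when different cuts are quantified by different measures. *A Gaussian state with $G_{F_0}^{A|B}\le e_0$ and $G_{F_j}^{A|B_j}\ge e_j$ for all $j$ exists if and only if there are matrices $T_j\ge0$ with*

$$\sum_jT_j<1,\qquad F_0\Big(\sum_jT_j\Big)\le e_0,\qquad F_j(T_j)\ge e_j\quad(j=1,\dots,N). \tag{11}$$

Necessity follows by applying (a) to a minimizer for $G_{F_0}^{A|B}$. Sufficiency is (b).

In particular, partners with more than $n$ modes bring no advantage. The constraints on the spectra in (11) are those on the eigenvalues of a sum of Hermitian matrices, which are given by the trace identity and Horn's inequalities [17].

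## 5. Monogamous measures of Gaussian entanglement.

### 5.1. Complete classification.

**Theorem 2.** *The measure $G_F$ is monogamous for $n$-mode probes if and only if*

$$F(P+Q)\ge F(P)+F(Q) \tag{12}$$

*for all $n\times n$ matrices $P,Q\ge0$ with $P+Q<1$. For $F(t)=\sum_kf(t_k)$, this condition is equivalent to superadditivity of $f$ when $n=1$, and to convexity of $f$ when $n\ge2$.*

*Proof.* Necessity of (12) follows from Theorem 1(b) with $N=2$. For sufficiency, apply Theorem 1(a) to a minimizer $\gamma$ for $G_F^{A|B}$ and iterate (12):

$$G_F^{A|B}=F(t(\gamma))\ge F\Big(\sum_jT_j\Big)\ge\sum_jF(T_j)\ge\sum_jG_F^{A|B_j}.$$

Now let $F=\sum_kf(t_k)$, so that $f(0)=0$. The case $n=1$ is immediate.

For convex $f$, (12) is Rotfel'd's trace inequality [18], whose proof is short. Put $Y=(P^{1/2},Q^{1/2})$. Then $P+Q=YY^\dagger$ has the same nonzero eigenvalues as $Y^\dagger Y$, whose diagonal blocks are $P$ and $Q$. Deleting the off-diagonal blocks cannot increase the trace of a convex function.

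Conversely, let $n\ge2$ and $0\le a<b<1$, and put $x=(a+b)/2$. Choose unit vectors $u,v$ with $|u^\dagger v|=(b-a)/(b+a)$. The sum of $P=xuu^\dagger$ and $Q=xvv^\dagger$ has eigenvalues $a$ and $b$, together with zeros. Thus (12) gives $f(a)+f(b)\ge2f(x)$. Since $f$ is continuous, it is convex. ∎

### 5.2. The optimal continuous-variable tangle.

The borderline case of Theorem 2 is $f(t)=t$. It defines the measure

$$\Theta(\sigma)=\min_{\gamma\le\sigma\ \text{pure}}\ \sum_k\tanh^2r_k(\gamma).$$

*In every Gaussian state, with any number of modes per party,*

$$\Theta^{A|B_1\ldots B_N}\ \ge\ \sum_{j=1}^N\Theta^{A|B_j}, \tag{13}$$

*and all the states of Theorem 1(b) attain equality.*

For $n=1$, every Gaussian entanglement measure has the form $f(\Theta)$, and it is monogamous only if $f$ is superadditive. Hence *for a single-mode probe, (13) implies every valid inequality (1) for a Gaussian entanglement measure*. The extremal states are obtained by sending one half of a two-mode squeezed state through beam splitters with $N$ outputs. The entanglement of formation of their lossy two-mode marginals was already known; see [19].

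To compare with earlier results, let $m$ and $m_j$ be the optimal values of $\cosh2r$ across $A|B$ and $A|B_j$, as in [3]. The Rényi-2 inequality [6, 7] is $m\ge\prod_jm_j$. Inequality (13) is

$$\frac{m-1}{m+1}\ \ge\ \sum_j\frac{m_j-1}{m_j+1}. \tag{14}$$

For two partners with $m_1=m_2=2$, the former requires $m\ge4$, while (14) gives the exact threshold $m\ge5$. For $m_1=m_2=3$, the former requires $m\ge9$, while (14) shows that no such state exists.

### 5.3. Gaussian contangle and Gaussian tangle.

For a single-mode probe, the Gaussian contangle is a convex function of the Rényi-2 entanglement. In that case its monogamy, conjectured in [3, 5], can already be deduced from [6, 7]. For larger probes the two measures are no longer functions of one another, and we use the matrix condition (12).

**Corollary 1.** *The Gaussian contangle and the Gaussian tangle are monogamous for any number of modes per party.*

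*Proof.* Let $T=P+Q<1$ with $P,Q\ge0$. We claim that, for $p=1/2$ and for all $p\ge1$,

$$\big((\operatorname{Tr}P^p)^2+(\operatorname{Tr}Q^p)^2\big)^{1/2}\le\operatorname{Tr}T^p. \tag{15}$$

For $p\ge1$, this follows from $\operatorname{Tr}P^p+\operatorname{Tr}Q^p\le\operatorname{Tr}T^p$. For $p=1/2$, work on the support of $T$. The Cauchy–Schwarz inequality gives

$$(\operatorname{Tr}P^{1/2})^2\le\operatorname{Tr}(PT^{-1/2})\,\operatorname{Tr}T^{1/2}.$$

Adding the same bound for $Q$ proves (15).

The power series of $\operatorname{artanh}$ gives

$$L(T)=\sum_{p=1/2,\,3/2,\dots}\frac1p\operatorname{Tr}T^p.$$

By (15) and the triangle inequality in $\mathbb R^2$, we obtain $L(P)^2+L(Q)^2\le L(T)^2$. This is (12) for the contangle.

The Gaussian tangle equals $(e^{\sqrt{G_\tau}}-1)^2/4$. This function of $G_\tau$ is increasing, convex and zero at zero, so it preserves (1). ∎

If the global state is pure, the same inequality holds for the contangle defined by unrestricted convex roofs. Allowing more decompositions can then only lower the right-hand side of (1).

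### 5.4. Rényi entanglement.

The Rényi entropy of entanglement of order $p$ is $\sum_kf_p(t_k)$, where

$$f_p(t)=\frac{\ln(1-t^p)-p\ln(1-t)}{p-1},\qquad f_1=h.$$

**Corollary 2.** *For every $n$, the Gaussian Rényi-$p$ entanglement is monogamous if and only if $p\ge2$.*

*Proof.* We have

$$f_p'(t)=\frac{p}{p-1}\cdot\frac{1-t^{p-1}}{1-t}\cdot\frac1{1-t^p}.$$

For $p\ge2$, the middle factor is a secant slope of the convex function $t^{p-1}$, so it is nondecreasing. The last factor is increasing, and all factors are positive. Thus $f_p$ is convex.

For $0<p<2$, expansion at $t=0$ gives

$$f_p(2t)-2f_p(t)=\frac{2-2^p}{p-1}\,t^p+o(t^p),$$

where the coefficient is read as $-2\ln2$ at $p=1$. It is negative, so $f_p$ is neither superadditive nor convex. ∎

## 6. Entanglement of formation and entanglement cost.

Corollary 2 shows that $E_G$ itself is not monogamous, so we ask which of its powers are. For qubits, the power $\sqrt2$ of the entanglement of formation is monogamous [20]. For general quantum states, no power works in all dimensions [21]. Gaussian states turn out to have one finite threshold, whatever the number of modes.

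### 6.1. The critical exponent.

Let $\alpha_*$ be the least $\alpha>0$ such that

$$h(x)^\alpha+h(y)^\alpha\le h(x+y)^\alpha\qquad\text{for all }x,y\ge0,\ x+y<1. \tag{16}$$

Since $h$ is increasing, (16) holds precisely for $\alpha\ge\alpha_*$. We show that

$$1.269<\alpha_*<1.271. \tag{17}$$

For the lower bound, take $x=y=1/15$. Then

$$h(\tfrac1{15})=\ln\tfrac{15}{14}+\tfrac1{14}\ln15=0.262425\ldots,\qquad h(\tfrac2{15})=\ln\tfrac{15}{13}+\tfrac2{13}\ln\tfrac{15}2=0.453085\ldots$$

Their ratio is below $1.7266$, whereas $2^{1/1.269}>1.7267$. So (16) fails at $\alpha=1.269$.

For the upper bound, take $\alpha=1+b$ with $b=0.2709$. It suffices to show that $h(t)^\alpha/t$ is nondecreasing, that is, $\alpha th'\ge h$. Since $h'(t)=-\ln t/(1-t)^2$, this is equivalent to $D\ge0$ on $(0,1)$, where

$$D(t)=-(b+t)\ln t+\frac{(1-t)^2}{t}\ln(1-t)=-(b+t)\ln t-1+\frac{3t}2-\sum_{k\ge2}\frac{2t^k}{k^3-k}.$$

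The function

$$t^2D''(t)=b-t-\sum_{k\ge2}\frac{2t^k}{k+1}$$

is strictly decreasing and changes sign once. Thus $D$ is first convex and then concave. Moreover, $D(t)\to0$ as $t\to1$. Using $\ln10=2.302585\ldots$ in the series, we find

$$D(0.1)>0.0006,\qquad 0<D'(0.1)<0.025,\qquad D''(0.1)>16.$$

To the right of $0.1$, the function $D$ increases as long as it is convex. After that it is concave with nonnegative endpoint values, so it stays nonnegative. To the left of $0.1$ we have $D''>16$. For $0\le\delta<0.1$ this gives

$$D(0.1-\delta)\ge0.0006-0.025\,\delta+8\delta^2>0.$$

This proves (17).

### 6.2. Reduction to a single mode.

To pass from (16) to matrices, we use the fact that $h$ has only one inflection point. Indeed,

$$(1-t)^3h''(t)=1-\frac1t-2\ln t.$$

The right-hand side increases from $-\infty$ on $(0,\frac12)$ and decreases to $0$ on $(\frac12,1)$. Hence there is a $t_0$ such that $h''<0$ on $(0,t_0)$ and $h''>0$ on $(t_0,1)$.

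**Lemma 3.** *Fix $0\le T<1$ and $c_1,c_2>0$. If $(P,Q)$ maximizes*

$$\Phi=c_1\operatorname{Tr}h(P)+c_2\operatorname{Tr}h(Q)$$

*subject to $P,Q\ge0$ and $P+Q=T$, then $P$ and $Q$ commute.*

*Proof.* By restricting to the support of $T$, we may assume $T>0$.

First we show that $P,Q>0$. Replace the pair by $(1-\epsilon)(P,Q)+\epsilon(T/2,T/2)$. Every eigenvalue moves by $O(\epsilon)$, and every zero eigenvalue becomes at least $\epsilon\lambda_{\min}(T)/2$. The function $h$ is smooth on $(0,1)$, and $h(s)/s\to\infty$ as $s\to0$. If $P$ or $Q$ were singular, $\Phi$ would therefore increase for small $\epsilon>0$.

The maximizer is thus an interior point, and stationarity gives

$$c_1h'(P)=c_2h'(Q).$$

Each eigenspace of this matrix is invariant under both $P$ and $Q$. On such a space $P$ has at most two distinct eigenvalues, and if it has two, the larger exceeds $t_0$. The same holds for $Q$. Each is therefore an affine function of an orthogonal projector on that space.

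By Jordan's lemma [22], two orthogonal projectors can be simultaneously block diagonalized with blocks of size at most two. If $P$ and $Q$ do not commute, there is consequently a two-dimensional block on which

$$P=x_2+(x_1-x_2)uu^\dagger,\qquad Q=y_2+(y_1-y_2)vv^\dagger.$$

Here $x_1>t_0>x_2$ and $y_1>t_0>y_2$, and $u,v$ are unit vectors with $0<|u^\dagger v|<1$. At fixed $x_2$ and $y_2$, the spectrum of $P+Q$ on this block is determined by the two numbers

$$x_1+y_1\qquad\text{and}\qquad(x_1-x_2)(y_1-y_2)(1-|u^\dagger v|^2).$$

Replace $(x_1,y_1)$ by $(x_1+\epsilon,y_1-\epsilon)$. For small $\epsilon$ of either sign, the overlap $|u^\dagger v|$ can be adjusted to keep both numbers fixed. A unitary conjugation within the block then restores the sum $T$.

Along this admissible family, $\Phi$ equals $c_1h(x_1+\epsilon)+c_2h(y_1-\epsilon)$ plus a constant. This is strictly convex near $\epsilon=0$, which contradicts maximality. ∎

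### 6.3. Monogamy with the optimal exponent.

**Theorem 3.** *For every $n\ge1$, the inequality*

$$\big(E_G^{A|B}\big)^\alpha\ \ge\ \sum_j\big(E_G^{A|B_j}\big)^\alpha \tag{18}$$

*holds for all Gaussian states with an $n$-mode probe if and only if $\alpha\ge\alpha_*$.*

*Proof.* We apply Theorem 2 to $F(T)=(\operatorname{Tr}h(T))^\alpha$. Taking $P$ and $Q$ proportional to the same rank-one projector shows that (16) is necessary.

Now let $\alpha\ge\alpha_*$. Choose $c_1,c_2>0$ with $c_1^\beta+c_2^\beta=1$, where $1/\alpha+1/\beta=1$. For given $T=P+Q$, Lemma 3 provides a commuting maximizer of $\Phi$, with joint eigenvalues $(x_k,y_k)$. Hölder's inequality and (16) give

$$c_1\operatorname{Tr}h(P)+c_2\operatorname{Tr}h(Q)\le\sum_k\big(c_1h(x_k)+c_2h(y_k)\big)\le\sum_kh(x_k+y_k)=\operatorname{Tr}h(T).$$

The supremum of the left-hand side over $(c_1,c_2)$ is $(F(P)+F(Q))^{1/\alpha}$. This proves (12). ∎

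Gao and Adesso have shown that $E_C=E_F=E_G$ for every bipartite Gaussian state of finitely many modes [12, Theorem 1(a)]. Here $E_F$ is the entanglement of formation with unrestricted decompositions, and $E_C$ is the entanglement cost. With their theorem, *Theorem 3 holds verbatim for $E_F$ and $E_C$*. For a pure global state, (18) for these two measures does not need [12], since $E_C\le E_F\le E_G$ with equality on pure states.

For a single-mode probe, (13) gives the exact trade-off

$$\sum_jh^{-1}\big(E_C^{A|B_j}\big)\le h^{-1}\big(E_C^{A|B}\big)<1.$$

The weakest of $N\ge2$ links therefore costs less than

$$h(1/N)=\ln\frac N{N-1}+\frac{\ln N}{N-1},$$

and this value is approached by the states of Theorem 1(b). The corresponding bound obtained from Rényi-2 monogamy [8, Theorem 4] diverges with the mixedness of the probe.

## 7. Discussion: two extensions that fail.

### 7.1. Logarithmic negativity without the convex roof.

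The convex roof in Corollary 1 cannot be dropped for mixed states. Take a two-mode squeezed state with $\nu=\cosh2r$. Send one mode to $A$ through a pure-loss channel of transmissivity $\epsilon$, and split the other evenly among $N\ge2$ partners.

Each cut is then described by a two-mode standard form with

$$a=\epsilon\nu+1-\epsilon,\qquad b=\eta\nu+1-\eta,\qquad c_\pm=\pm\sqrt{\epsilon\eta(\nu^2-1)}.$$

Here $\eta=1$ for $A|B$ and $\eta=1/N$ for $A|B_j$. The smallest symplectic eigenvalue $\tilde\nu_-$ of the partial transpose is the smaller eigenvalue of $\left(\begin{smallmatrix}a&c_+\\c_+&b\end{smallmatrix}\right)$. As $\nu\to\infty$, it tends to $1-2\epsilon\eta/(\epsilon+\eta)$.

The limiting logarithmic negativity $-\ln\tilde\nu_-$ is thus $2\epsilon+O(\epsilon^2)$ for both values of $\eta$. Each partner retains almost all of it. Hence *no positive power of the logarithmic negativity is monogamous on mixed Gaussian states*.

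### 7.2. Strong monogamy.

The review [3] asks whether a stronger constraint limits bipartite and multipartite entanglement together. Such a constraint was formulated and studied for permutation-invariant states in [23]. For four modes it reads

$$G_\tau^{1|234}\ \ge\ \sum_{j>1}G_\tau^{1|j}+\sum_{1<j<k}G_\tau^{1|j|k}, \tag{19}$$

where $G_\tau^{1|j|k}$ is the difference between the two sides of (1) in the reduced state of modes $1,j,k$. Without permutation invariance, (19) fails, whichever mode of each triple is used as its probe.

To see this, take two-mode squeezed states on modes $1,3$ and $2,4$, both with $r=1$. Mix modes $3$ and $4$ on a balanced beam splitter. The position and momentum blocks of the CM are $e^{2\Gamma}$ and $e^{-2\Gamma}$, where

$$\Gamma=\begin{pmatrix}0&O\\O&0\end{pmatrix},\qquad O=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.$$

The left-hand side of (19) is $(2r)^2=4$. Every two-mode CM has smallest eigenvalue at least $\cosh2-\sinh2/\sqrt2>1$. It therefore lies above the vacuum CM, and all pairwise terms vanish.

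Every triple consists of a mode $l$ and the two modes $i$ with $\Gamma_{li}\ne0$. The operators

$$\hat q_l-\sum_i\Gamma_{li}\hat q_i\qquad\text{and}\qquad\hat p_l+\sum_i\Gamma_{li}\hat p_i$$

both have variance $2e^{-2}$. In units of the canonical commutator, the three modes contribute $1,-\frac12,-\frac12$ to their commutator. Partial transposition of one mode reverses one of these signs, so the sum acquires modulus at least $1$.

A partially transposed CM obeys $\tilde\gamma+i\tilde\nu_-\Omega\ge0$. It follows that $\tilde\nu_-\le2e^{-2}$ for every pure CM below the CM of the triple, across each of its three cuts. Each tripartite term in (19) is thus at least $(2-\ln2)^2$. The right-hand side exceeds $5$, and (19) is violated.

## 8. Conclusions and outlook.

The trade-off between the entanglement of a probe with each partner and with all of them together is given exactly by (11). The main consequences are collected below.

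| Measure | Earlier monogamy result | Result obtained here |
|---|---|---|
| General $G_F$ | Individual cases | Monogamous if and only if (12) holds |
| $\Theta$ | None known to us | Monogamous, and optimal for single-mode probes |
| Gaussian tangle and contangle | Single-mode probes [4–7] | Parties of any size |
| Gaussian Rényi-$p$ entanglement | $p=2$ [6, 7] | Monogamous if and only if $p\ge2$ |
| $E_G^\alpha$, and $E_F^\alpha$, $E_C^\alpha$ by [12] | Fails at $\alpha=1$ [3] | Monogamous if and only if $\alpha\ge\alpha_*\approx1.27$ |

Some questions remain open. We have not proved monogamy of the contangle with unrestricted decompositions when the global state is mixed, and we have no closed form for $\alpha_*$. Theorem 1 also concerns only the links that meet at one party. Lemma 1 bounds all the links of a network at once, in terms of a single contraction with zero diagonal blocks. It may therefore be a useful starting point for finding the exact sharing region on other graphs.

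## References

[1] V. Coffman, J. Kundu and W. K. Wootters, Phys. Rev. A **61**, 052306 (2000).

[2] T. J. Osborne and F. Verstraete, Phys. Rev. Lett. **96**, 220503 (2006).

[3] G. Adesso and F. Illuminati, *Entanglement in continuous variable systems: Recent advances and current perspectives*, J. Phys. A **40**, 7821 (2007); arXiv:quant-ph/0701221.

[4] T. Hiroshima, G. Adesso and F. Illuminati, Phys. Rev. Lett. **98**, 050503 (2007).

[5] G. Adesso and F. Illuminati, New J. Phys. **8**, 15 (2006).

[6] G. Adesso, D. Girolami and A. Serafini, Phys. Rev. Lett. **109**, 190502 (2012).

[7] L. Lami, C. Hirche, G. Adesso and A. Winter, Phys. Rev. Lett. **117**, 220502 (2016); IEEE Trans. Inf. Theory **63**, 7553 (2017).

[8] L. Lami, S. Khatri, G. Adesso and M. M. Wilde, Phys. Rev. Lett. **123**, 050501 (2019).

[9] S. Chakrabarty, *Exact monogamy of steering and remote Wigner negativity for multimode Gaussian nodes*, arXiv:2611.34874.

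[10] Y. Nambu, *Complete characterization of internal-external entanglement trade-offs in two-mode Gaussian states*, arXiv:2610.35183.

[11] G. Adesso, *Optimality of Gaussian entanglement of formation*, arXiv:2608.01909.

[12] Y. Gao and G. Adesso, *Entanglement cost and classical capacity of multimode Gaussian states and channels*, arXiv:2611.22915.

[13] A. Botero and B. Reznik, Phys. Rev. A **67**, 052311 (2003); G. Giedke, J. Eisert, J. I. Cirac and M. B. Plenio, Quantum Inf. Comput. **3**, 211 (2003).

[14] M. M. Wolf, G. Giedke, O. Krüger, R. F. Werner and J. I. Cirac, Phys. Rev. A **69**, 052320 (2004).

[15] N. Gabay and N. C. Menicucci, *Passive interferometric symmetries of multimode Gaussian pure states*, arXiv:1310.4831.

[16] H. A. Carteret, A. Higuchi and A. Sudbery, J. Math. Phys. **41**, 7932 (2000).

[17] W. Fulton, Bull. Amer. Math. Soc. **37**, 209 (2000).

[18] S. Yu. Rotfel'd, Topics in Mathematical Physics **3**, 73 (1969); see also R. Bhatia, *Matrix Analysis* (Springer, 1997).

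[19] M. M. Wilde, Phys. Rev. A **98**, 042338 (2018).

[20] X.-N. Zhu and S.-M. Fei, Phys. Rev. A **90**, 024304 (2014).

[21] C. Lancien, S. Di Martino, M. Huber, M. Piani, G. Adesso and A. Winter, Phys. Rev. Lett. **117**, 060501 (2016).

[22] P. R. Halmos, Trans. Amer. Math. Soc. **144**, 381 (1969).

[23] G. Adesso and F. Illuminati, Phys. Rev. Lett. **99**, 150501 (2007); see also arXiv:0805.2942.
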